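\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\av}{\overline{\mathcal{D}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ev}{ev}

\title{How to Read and Update Coded Distributed Storage Optimally without Staircases?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
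\maketitle

\begin{abstract}
We revisit robust dynamic coded distributed storage (RDCDS), in which a message held by $N$ servers must be read, and updated by secret additive increments, while some servers are unavailable. Jia and Jia determined the optimal update threshold, download cost and upload cost. Their scheme rests on a recursively generated staircase code, a successive cancellation decoder and a recursive nullspace design. We give a short, self-contained proof of their theorem that needs none of these. The storage is a list of independent packed Shamir sharings that keep their message symbols at different points. For every relevant $r$, the sharings split into groups that use only $r$ points in all. On such a group, an optimal read takes two interpolations, and an optimal update takes two interpolations in the opposite order. The converse follows from one counting lemma and the one-time pad.
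\end{abstract}

\section{Introduction}

In the RDCDS problem of Jia and Jia \cite{JJ}, each of $N$ servers stores at most a fraction $1/K_c$ of a message, and any $R_r$ servers determine it. Users arrive one at a time. Each either reads the message or adds to it an increment that must be hidden from any $X^{(t)}$ servers. Some servers may be missing during an operation, and users know nothing of earlier dropouts. The main theorem of \cite{JJ} gives the least number of servers needed for an update and the least communication needed for each operation. It also shows that one scheme attains all three optima for every dropout pattern.

The difficulty is that a single storage code has to be optimal for many numbers of servers at once. For reads alone this is communication-efficient secret sharing, introduced by Wang and Wong \cite{WW} and solved by the staircase-type codes of Huang et al.\ \cite{HLKB} and Bitar and El Rouayheb \cite{BR}. These codes consist of layers, each of which re-encodes symbols of the earlier layers. The scheme of \cite{JJ} rearranges the layers so that updates become cheap too, and then handles both operations by induction over the layers. This is the only earlier proof we know. Its extension to partially storage constrained servers \cite{ZJJ} builds on the same lemmas and the same staircase.

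In this work we prove the theorem with no layers and no re-encoding. Each server stores evaluations of independent polynomials of degree less than $R_r$, and the message consists of $\lceil K_c\rceil$ further evaluations of each. This is the packed form of Shamir's scheme \cite{Shamir} due to Franklin and Yung \cite{FY}. The only design choice is where each polynomial keeps its message symbols, and we use every possible choice equally often.

Several ingredients have precedents. The closest is the ACSA-RW scheme of Jia and Jafar \cite{ACSA}, discussed in Section \ref{sec:acsa}. Varying the evaluation points from one codeword to the next, and downloading sums over groups of codewords, is familiar from the regenerating codes of Ye and Barg \cite{YB}. Our converse follows the outline in \cite[Sec.~III-A]{JJ} and only shortens its execution. What we add is the grouping in Lemma \ref{lem:group} and the read and update procedures built on it.

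Section \ref{sec:ps} defines the problem, and Section \ref{sec:main} states the theorem and compares the constructions. Sections \ref{sec:conv} and \ref{sec:ach} prove the converse and achievability, and Section \ref{sec:concl} concludes. The Appendix, which the theorem does not need, reduces the message length.

\emph{Notation:} We write $[M:N]=\{M,\dots,N\}$ and $[N]=[1:N]$. For variables $\bY_n$ and an index set $\cT$, $\bY_\cT=(\bY_n)_{n\in\cT}$. Entropies are in $q$-ary units. Empty products and $0^0$ equal $1$.

\section{Problem Statement: RDCDS}\label{sec:ps}

We use the model of \cite{JJ}. Fix integers $R_r\le N$ and a real number $0<K_c\le R_r$, and put
\[
k=\lceil K_c\rceil,\qquad z=R_r-k .
\]
A scheme chooses a field $\F$ and a message length $L\geq1$. In each time slot $t$ the message $\bW^{(t)}$ is uniform on $\F^L$, Server $n$ stores $\bS_n^{(t)}$, and a publicly known set $\cD^{(t)}\subseteq[N]$ of servers has dropped out. Within a slot we omit the superscript, and a prime refers to slot $t+1$. We write $\bS=\bS_{[N]}$, $\av=[N]\setminus\cD$ and $d=|\av|$. The storage is initialized in advance and must always satisfy two conditions.
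\begin{itemize}
\item \textbf{Recoverability:} $\bW$ is a function of $\bS_\cT$ whenever $|\cT|=R_r$.
\item \textbf{Storage cost:} $H(\bS_n)\le L/K_c$ for all $n$.
\end{itemize}

Each slot contains one operation, which may not depend on earlier dropouts. In a \emph{read}, each Server $n\in\av$ returns a function $\bA_n$ of $\bS_n$, and $\bA_{\av}$ must determine $\bW$. The message and the storage do not change. Reads must be possible whenever $d\ge R_r$.

In an \emph{update}, the user has a uniform increment $\bD\in\F^L$ and a security level $X=X^{(t)}$, and sends $\bQ_n$ to each Server $n\in\av$. The requirements are as follows.
\begin{itemize}
\item \textbf{Correctness:} $\bW'=\bW+\bD$.
\item \textbf{Security:} $\bD$ is independent of $\bQ_\cT$ whenever $\cT\subseteq\av$ and $|\cT|\le X$.
\item \textbf{Storage transition:} $\bS_n'$ is a function of $(\bS_n,\bQ_n)$ for $n\in\av$, and $\bS_n'=\bS_n$ for $n\in\cD$.
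\item \textbf{Independence:} $(\bD,\bQ_{\av})$ is independent of $\bS$.
\end{itemize}
The update threshold $R_u^{(t)}$ is the least number of available servers with which the scheme can update. The download and upload costs are
\[
C_r^{(t)}=\frac1L\sum_{n\in\av}H(\bA_n),\qquad C_u^{(t)}=\frac1L\sum_{n\in\av}H(\bQ_n).
\]

Finally, \cite{JJ} assumes a \emph{steady state}: by some slot $t_0$ the system has been through all possible security levels and dropout patterns. We use this in the same form as the proof in \cite{JJ} does. Every set of $z$ servers consists, for some update slot $t_1\le t_0$, of $\cD^{(t_1)}$ and $X^{(t_1)}$ further servers. Only the lower bound on the download cost depends on this assumption.

\section{Main Results}\label{sec:main}

\begin{theorem}[Jia and Jia {\cite[Theorem 1]{JJ}}]\label{thm:main}
\textbf{(Converse)} Every RDCDS scheme satisfies, in every slot $t>t_0$,
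\begin{align}
R_u^{(t)}&\ge N-R_r+\lceil K_c\rceil+X^{(t)},\label{eq:Ru}\\
C_r^{(t)}&\ge\frac{N-|\cD^{(t)}|}{N-R_r+\lceil K_c\rceil-|\cD^{(t)}|},\label{eq:Cr}\\
C_u^{(t)}&\ge\frac{N-|\cD^{(t)}|}{R_r-X^{(t)}-|\cD^{(t)}|}.\label{eq:Cu}
\end{align}
\textbf{(Achievability)} Over every field with $q\ge2N$, there is a single scheme that meets \eqref{eq:Ru}--\eqref{eq:Cu} with equality in every slot $t\geq 1$.
\end{theorem}

\subsection{Observations}

\subsubsection{Intuition Behind the Scheme}
Both cost bounds ask each available server to exchange $L/r$ symbols, where $r=d-z$ for a read and $r=R_r-X-|\cD|$ for an update. In both cases $k\le r\le N$. A server stores $L/k$ symbols, so it should exchange $k$ symbols for every $r$ that it stores. Suppose that $r$ of the stored polynomials keep their $rk$ message symbols at only $r$ points, $k$ symbols at each. Then $k$ polynomials, each using all $r$ points, can carry the same information. We store the former and transmit the latter.

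\subsubsection{Comparison to the Staircase Scheme \cite{JJ}}\label{sec:stair}
The staircase generation algorithm of \cite{JJ} and its three structural propositions are replaced by Lemma \ref{lem:group}. The inductions for decoding and for cancelling the update at the dropout servers disappear. Security is immediate because no noise symbol is used in two uploaded polynomials.

The proof is also the same for all parameters. The update in \cite{JJ} uses the first $G^{(t)}=N-2R_r+k+X+|\cD|+1$ layers. This number is not positive when $X+|\cD|<2R_r-N-k$, so the description in the arXiv version does not cover those updates. They need no separate treatment here.

There are two costs, neither of which enters Theorem \ref{thm:main}. Our servers return linear combinations, whereas staircase servers return stored symbols. Also, for brevity we take $L=k\cdot N!$, whereas \cite{JJ} has $L=\lcm(k,\dots,N-z)$. The variant in the Appendix has $L=\lcm(k,\dots,\max\{R_r,N-z\})$ and needs only $q\ge N+k$. This equals the length in \cite{JJ} whenever $G^{(t)}$ is positive for all updates.

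\subsubsection{Comparison to the ACSA-RW Scheme \cite{ACSA}}\label{sec:acsa}
ACSA-RW was designed for private reads and writes. Its storage is, up to scaling, also a list of packed sharings. It too assigns message points cyclically, combines sharings according to the number of dropouts, and makes the update vanish at the dropout servers. However, as explained in \cite{JJ}, it does not reach \eqref{eq:Cr} and \eqref{eq:Cu} when privacy is dropped. Our proof shows that storage of this kind does reach them once the message points are suitably placed.

\section{Proof of Theorem \ref{thm:main}: Converse}\label{sec:conv}

We need two lemmas. The first is the usual secret sharing bound \cite{WW,HLKB}, with side information $\bV$.

\begin{lemma}\label{lem:count}
Let $\bU$ be uniform on $\F^L$, let $\bV,\bY_1,\dots,\bY_d$ be random variables, and let $e\ge0$ and $0\le m\le d$ be integers. Suppose that $\bU$ is independent of $(\bV,\bY_\cT)$ when $|\cT|\le e$, and is a function of $(\bV,\bY_\cT)$ when $|\cT|=m$. Then $m>e$ and $\sum_nH(\bY_n)\ge dL/(m-e)$.
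\end{lemma}
\begin{proof}
Since $\bU$ is not constant, $m>e$. Given $\cT$ of size $m-e$, choose a disjoint set $\cE$ of size $e$. Then
\[
L=I(\bU;\bY_\cT\mid\bV,\bY_\cE)\le\sum_{n\in\cT}H(\bY_n).
\]
Now average over $\cT$.
\end{proof}

\begin{lemma}\label{lem:update}
Consider an update and a set $\cT\subseteq\av$. If $|\cT|\le X$, then $\bD$ is independent of each of the pairs $(\bS,\bQ_\cT)$ and $(\bS,\bS'_\cT)$. If $|\cT|\ge R_r-|\cD|$, then $\bD$ is a function of each.
\end{lemma}
\begin{proof}
The first pair determines the second, so it suffices to prove independence for the first and recovery for the second. If $|\cT|\le X$, security and independence make $\bD$, $\bQ_\cT$ and $\bS$ mutually independent. If $|\cT|\ge R_r-|\cD|$, the second pair contains $\bS$ and $\bS'_{\cT\cup\cD}$. It therefore determines $\bW$, $\bW'$ and their difference $\bD$.
\end{proof}

\begin{proof}[Proof of the bounds on $R_u^{(t)}$ and $C_u^{(t)}$]
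By Lemma \ref{lem:update}, we can apply Lemma \ref{lem:count} to the available servers with $\bU=\bD$, $\bV=\bS$, $e=X$ and $m=\max\{R_r-|\cD|,0\}$, taking either $\bY_n=\bQ_n$ or $\bY_n=\bS_n'$. In particular $r=R_r-X-|\cD|>0$. The first choice gives \eqref{eq:Cu}. The second gives $dL/K_c\ge dL/r$, so the integer $r$ is at least $k$. Thus every feasible update has $d\ge N-R_r+k+X$, which is \eqref{eq:Ru}.
\end{proof}

\begin{proof}[Proof of the bound on $C_r^{(t)}$]
Call $\cE\subseteq[N]$ \emph{blind} in a slot if $\bS_\cE$ is independent of $\bW$. Recall the one-time pad: if $\bU$ is uniform on $\F^L$ and independent of $(\bV,\bY)$, where $\bV\in\F^L$, then $\bU+\bV$ is independent of $\bY$. We apply it to $\bW'=\bW+\bD$ with each summand as the pad.

\emph{An update makes $\cE=\cD\cup\cT$ blind, for every $\cT\subseteq\av$ with $|\cT|\le X$.} Indeed, by Lemma \ref{lem:update}, $\bD$ is independent of $(\bS,\bS'_\cT)$, which determines $(\bW,\bS'_\cE)$.

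\emph{A blind set $\cE$ stays blind.} A read changes nothing. In an update, blindness and independence make $\bW$, $\bS_\cE$ and $(\bD,\bQ_{\av})$ mutually independent. So $\bW$ is independent of $(\bS_\cE,\bD,\bQ_{\av})$, which determines $(\bD,\bS'_\cE)$.

By the steady state assumption, every set of $z$ servers is therefore blind for $t>t_0$. For a read in such a slot, Lemma \ref{lem:count} with $\bU=\bW$, constant $\bV$, $\bY_n=\bA_n$, $e=z$ and $m=d$ gives $C_r^{(t)}\ge d/(d-z)$, which is \eqref{eq:Cr}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}

\subsection{Motivating Example}
Let $N=4$, $R_r=3$ and $K_c=2$. Take distinct points $a_1,\dots,a_4,b_1,b_2,b_3$ and distinct labels $c_1,c_2,c_3$ in $\F$. Server $n$ stores the values at $a_n$ of three polynomials $f_1,f_2,f_3$ of degree at most $2$. The message consists of the six values $f_j(b_i)$ with $i\ne j$.

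To read from all four servers, download the values of
\[
h_s(x)=\sum_{j=1}^3c_j^s\,(x-b_j)f_j(x),\qquad s=0,1.
\]
These polynomials have degree at most $3$, so the user can interpolate them. At $x=b_i$ the term $j=i$ vanishes, which leaves two independent equations in the two message symbols at $b_i$.

To update with $X=0$ and no dropouts, find $g_0,g_1$ of degree at most $2$ such that $g_0(b_i)+c_jg_1(b_i)$ is the increment of $f_j(b_i)$ for all $i\ne j$. Server $n$ receives $g_0(a_n)$ and $g_1(a_n)$, and adds $g_0(a_n)+c_jg_1(a_n)$ to $f_j(a_n)$.

Both operations have the optimal cost $8/6$. With one dropout, or with $X=1$, it is optimal to treat the three polynomials separately.

\subsection{The General Scheme}
Choose distinct $a_1,\dots,a_N\in\F$ and a set $\cB$ of $N$ other elements of $\F$. A \emph{stripe} is an ordering $\sigma=(\sigma_1,\dots,\sigma_N)$ of $\cB$, and its \emph{message points} are $\cB_\sigma=\{\sigma_1,\dots,\sigma_k\}$.

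\begin{lemma}\label{lem:group}
For every $r\in[k:N]$, the $N!$ stripes can be partitioned into groups of size $r$ such that, for each group $\cG$, the set $\cB_\cG=\bigcup_{\sigma\in\cG}\cB_\sigma$ has $r$ elements, and each of them is a message point of exactly $k$ stripes in $\cG$.
\end{lemma}
\begin{proof}
Put two orderings in the same group if they differ by a cyclic rotation of the first $r$ entries. Within a group, each of these $r$ entries occupies each of the first $r$ positions once. So it lies in the first $k$ positions exactly $k$ times.
\end{proof}

For each $r$, fix this partition and give the $r$ stripes of each group distinct labels $c_\sigma\in\F$.

\subsubsection{Construction of the Storage}
Each stripe $\sigma$ has a polynomial $f_\sigma\in\F[x]$ of degree less than $R_r$. Initially these are independent and uniform. The message and the storage are
\begin{equation}\label{eq:store}
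\bW=\bigl(f_\sigma(b)\bigr)_{\sigma,\;b\in\cB_\sigma},\qquad \bS_n=\bigl(f_\sigma(a_n)\bigr)_\sigma .
\end{equation}
Thus $L=k\cdot N!$, each server stores $L/k\le L/K_c$ symbols, and any $R_r$ servers determine all the polynomials.

In both operations below, each available server exchanges $k$ symbols for each of the $N!/r$ groups. This is $L/r$ symbols per server, so the cost is at most $d/r$.

\subsubsection{Execution of the Read Operation}
Suppose $d\ge R_r$, and use the partition for $r=d-z\in[k:N]$. For each group $\cG$ and each $s\in[0:k-1]$, define
\[
h_s(x)=\sum_{\sigma\in\cG}c_\sigma^s\,p_\sigma(x)f_\sigma(x),\qquad\text{where}\quad p_\sigma(x)=\prod_{b\in\cB_\cG\setminus\cB_\sigma}(x-b).
\]
Server $n\in\av$ computes $h_0(a_n),\dots,h_{k-1}(a_n)$ from its storage and returns them. Since $\deg h_s<R_r+r-k=d$, the user can interpolate every $h_s$. At a point $b\in\cB_\cG$, we have $p_\sigma(b)\neq0$ exactly when $b\in\cB_\sigma$, so
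\[
h_s(b)=\sum_{\sigma\in\cG:\;b\in\cB_\sigma}c_\sigma^s\,p_\sigma(b)f_\sigma(b),\qquad s\in[0:k-1].
\]
By Lemma \ref{lem:group}, this is a $k\times k$ Vandermonde system with distinct nodes $c_\sigma$. Solving it and dividing by $p_\sigma(b)$ gives all the message symbols of the group at $b$. Hence the user recovers $\bW$ at cost at most $d/(d-z)$.

\subsubsection{Execution of the Update Operation}
Suppose $d\ge N-R_r+k+X$, and use the partition for $r=R_r-X-|\cD|\in[k:N]$. Index the increment like the message, as $\bD=(\Delta_{\sigma,b})$. For each group $\cG$, the user takes two steps.
\begin{enumerate}
\item For each $b\in\cB_\cG$, find $\delta_{b,0},\dots,\delta_{b,k-1}$ such that
\[
\sum_{s=0}^{k-1}c_\sigma^s\,\delta_{b,s}=\Delta_{\sigma,b}\qquad\text{for all $\sigma\in\cG$ with $b\in\cB_\sigma$}.
\]
This is again a $k\times k$ Vandermonde system.
\item For each $s\in[0:k-1]$, draw with fresh randomness a uniform polynomial $g_s$ of degree less than $R_r$, subject to
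\[
g_s(b)=\delta_{b,s}\quad(b\in\cB_\cG),\qquad g_s(a_n)=0\quad(n\in\cD).
\]
This is possible because only $r+|\cD|=R_r-X$ values are prescribed.
\end{enumerate}
Server $n\in\av$ receives $g_0(a_n),\dots,g_{k-1}(a_n)$ and adds $\sum_sc_\sigma^sg_s(a_n)$ to its symbol for each $\sigma\in\cG$. The cost is at most $d/(R_r-X-|\cD|)$.

Every $g_s$ vanishes at the dropout servers, so all $N$ servers now hold evaluations of
\[
f_\sigma'=f_\sigma+\sum_{s=0}^{k-1}c_\sigma^s\,g_s .
\]
This polynomial has degree less than $R_r$, and $f'_\sigma(b)=f_\sigma(b)+\Delta_{\sigma,b}$ for $b\in\cB_\sigma$. So \eqref{eq:store} holds in the next slot with $\bW'=\bW+\bD$. Independence holds because the uploads depend only on $\bD$ and fresh randomness.

For security, condition on $\bD$. The polynomials $g_s$ of all groups are then independent, and each is uniform subject to $R_r-X$ prescribed values. Their values at any $X$ or fewer other points are therefore jointly uniform, whatever the value of $\bD$.

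It remains to see that the bounds hold with equality in every slot, including $t\le t_0$. The proofs of \eqref{eq:Ru} and \eqref{eq:Cu} did not use the steady state, and the proof of \eqref{eq:Cr} used it only to make all sets of $z$ servers blind. In our scheme the tuple $(f_\sigma)_\sigma$ stays uniform, since an update adds an independent tuple to it. Any $z+k=R_r$ values of a uniform $f_\sigma$ are independent, so any $z$ servers are always blind. This completes the proof of Theorem \ref{thm:main}. \hfill$\square$

\section{Conclusion}\label{sec:concl}
The fundamental limits of RDCDS are attained by independent packed Shamir sharings. The scheme adapts to dropouts and to the security level just by regrouping them. It would be interesting to know whether regrouping also simplifies the heterogeneous setting of \cite{ZJJ}.

\appendix[Reducing the Message Length]
This appendix is not used in the proof of Theorem \ref{thm:main}. It replaces the list of sharings by a single sharing over a ring. The read adapts the trace repair method of Guruswami and Wootters \cite{GW}, with a subspace in the spirit of Tamo, Ye and Barg \cite{TYB}.

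\begin{proposition}
Let $\rho=\max\{R_r,N-z\}$. The achievability part of Theorem \ref{thm:main} holds with $L=\lcm(k,\dots,\rho)$ over every field with $q\ge N+k$.
\end{proposition}
\begin{proof}
\emph{Storage.} Let $\ell=L/k$, let $\gamma$ generate $\F^*$, and let $\K=\F[y]/(y^\ell-\gamma)$. This ring has dimension $\ell$ over $\F$, and $y$ is a unit in it. Put $b_i=\gamma^iy$ for $i\in[0:k-1]$.

If $\gamma$ has an $\ell$-th root in $\F$, then the $\ell$-th power map on $\F^*$ is onto, so that root is unique. As $q\ge N+k$, we can therefore choose distinct $a_1,\dots,a_N\in\F$ with $(\gamma^{-i}a_n)^\ell\ne\gamma$ for all $n$ and all $i\in[0:k-1]$. Then $a_n-b_i$ divides the nonzero scalar $a_n^\ell-b_i^\ell$. So all pairwise differences of the $N+k$ points are units, and Lagrange interpolation at these points is valid over $\K$.

Take a uniform $f\in\K[x]$ of degree less than $R_r$. Server $n$ stores $f(a_n)$, and the message is $\ev(f)=(f(b_i))_i\in\K^k\cong\F^L$.

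\emph{A subspace.} For $r\in[k:\rho]$, let $\mathcal J=\{\lfloor jr/k\rfloor:j\in\mathbb Z\}$, and let $\mathcal U$ be the $\F$-span of $\{y^u:u\in\mathcal J\}$. Increasing $j$ by $L/r$ multiplies $y^{\lfloor jr/k\rfloor}$ by $\gamma$, so $\dim\mathcal U\le L/r$. Write $\mathcal U[x]_{<m}$ for the polynomials of degree less than $m$ with coefficients in $\mathcal U$. Their values at each $a_n$ lie in $\mathcal U$. We claim that
\begin{equation}\label{eq:onto}
\ev(\mathcal U[x]_{<r})=\K^k .
\end{equation}
Any $r$ consecutive integers contain exactly $k$ elements of $\mathcal J$. So for each integer $p$ there are $k$ values $s\in[0:r-1]$ with $p-s\in\mathcal J$. For these, $\ev(y^{p-s}x^s)=y^p(1,\gamma^s,\dots,\gamma^{(k-1)s})$. The nodes $\gamma^s$ are distinct because $r\le N<q$, so these $k$ vectors span $y^p\F^k$. Letting $p$ vary proves \eqref{eq:onto}.

\emph{Update.} Take $r=R_r-X-|\cD|$. The user draws $g$ uniformly from
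\[
\mathcal P_{\bD}=\{g\in\mathcal U[x]_{<R_r}:\ \ev(g)=\bD,\ g(a_n)=0\text{ for }n\in\cD\}
\]
and sends $g(a_n)\in\mathcal U$ to Server $n\in\av$, which adds it to its storage. For $\cT\subseteq\av$ with $|\cT|\le X$, let $P(x)=\prod_{n\in\cD\cup\cT}(x-a_n)\in\F[x]$. Each $P(b_i)$ is a unit, so \eqref{eq:onto} gives $h\in\mathcal U[x]_{<r}$ with $Ph\in\mathcal P_{\bD}$. Hence $\mathcal P_{\bD}$ is nonempty and equals $Ph+\mathcal P_{\mathbf 0}$. Since $Ph$ vanishes at $a_n$ for $n\in\cT$, the distribution of $\bQ_\cT$ given $\bD$ does not depend on $\bD$.

\emph{Read.} Take $r=d-z$. Let $\tau(v)$ be the coefficient of $1$ in $v\in\K$, in the basis $1,y,\dots,y^{\ell-1}$. The values $\tau(vw)$, $w\in\K$, determine $v$, since $\tau(vy^{-j})$ is its coefficient of $y^j$ for $0\le j<\ell$. For $g\in\mathcal U[x]_{<r}$ we have $\deg(fg)\le d+k-2$. Taking the coefficient of $x^{d+k-1}$ in Lagrange's formula gives
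\[
\sum_{n\in\av}\lambda_nf(a_n)g(a_n)+\sum_{i=0}^{k-1}\mu_if(b_i)g(b_i)=0,
\]
where $\lambda_n$ and $\mu_i$ are units that depend only on the $d+k$ points. Server $n$ returns $\tau(\lambda_nf(a_n)u)$ for $u$ in a basis of $\mathcal U$. The user then knows $\sum_i\tau(\mu_if(b_i)g(b_i))$ for every such $g$. By \eqref{eq:onto}, this determines every $f(b_i)$.

Each operation exchanges at most $L/r$ symbols per available server, and equality in \eqref{eq:Ru}--\eqref{eq:Cu} follows as in Section \ref{sec:ach}.
\end{proof}

\end{document}
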